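\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{corollary}[theorem]{Corollary}
  \newtheorem*{known}{Theorem}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}

\newcommand\inv{\operatorname{inv}}
\newcommand\wt{\operatorname{wt}}
\newcommand\spq{\operatorname{sp}_q}
\newcommand\Symm{\mathfrak{S}}
\newcommand\xx{\mathbf{x}}
\newcommand\qq{\mathbf{q}}
\newcommand\rr{\mathbf{r}}
\newcommand\FFF{\mathbf{F}}
\newcommand\LLL{\mathcal{L}}
\newcommand\MMM{\mathcal{M}}
\newcommand\FQSym{\mathbf{FQSym}}
\newcommand\PBT{\mathbf{PBT}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\NN{\mathbb{N}}
\newcommand\KK{\mathbb{K}}
\numberwithin{equation}{section}

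\title{A universal hook formula for regularly labelled forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hivert and Reiner found a multivariate version of the Bj\"orner--Wachs ``inv''
hook formula for forests whose subtrees are labelled by intervals. We prove a
multivariate hook formula that holds on the whole range of the
Bj\"orner--Wachs theorem, and for no other forests. It specializes term by term
to both the ``inv'' and the ``maj'' formulas, extends the Hivert--Reiner
product, and gives an algebra morphism on all free quasisymmetric functions. We
show that it is universal among hook formulas of its kind, and that no such
extension can be written using only the linear factors of Hivert and Reiner.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By a \emph{forest} we mean a partial order $P$ on a finite set of integers, its
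\emph{labels}, in which no element covers two others. The minimal elements are
the \emph{roots}. Every other element $v$ covers its \emph{parent} $\pi(v)$.
The subtree at $v$ is $P_{\geq v}$, and $h_v:=|P_{\geq v}|$. We identify a word
$w=w_1\cdots w_n$ with the chain $w_1<_w\cdots<_w w_n$, and write $\LLL(P)$ for
the set of linear extensions of $P$. Knuth \cite[\S5.1.4, Exer.~20]{Knuth}
showed that $|\LLL(P)|=n!/\prod_v h_v$ when $P$ has $n$ elements.

Call $P$ \emph{regular} if, for each $v$, every label of $P$ lying between
$\min P_{\geq v}$ and $\max P_{\geq v}$ is comparable to $v$. Here $\min$,
$\max$ and the unadorned symbol $<$ refer to the usual order on $\ZZ$. Let
$\inv(P)$ count the pairs $i<j$ with $j<_P i$, and put
$[m]_q:=1+q+\cdots+q^{m-1}$ and $[n]!_q:=[1]_q\cdots[n]_q$.

\begin{known}[Bj\"orner and Wachs {\cite[Thm.~1.1]{BW}}]
If $P$ is a regular forest with $n$ elements, then
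\begin{equation}\label{BW-formula}
\sum_{w\in\LLL(P)}q^{\inv(w)}=q^{\inv(P)}\frac{[n]!_q}{\prod_v[h_v]_q}.
\end{equation}
\end{known}

Hivert and Reiner lifted part of this theorem to
$\QQ(\xx)=\QQ(x_1,x_2,\ldots)$. Let $F$ be the shift $x_i\mapsto x_{i+1}$, and
put $[m]:=x_1+\cdots+x_m$ and $[n]!:=\prod_{i=0}^{n-1}F^i[n-i]$. Their weight,
which comes from \cite{RS}, equals $1$ on the empty word and satisfies
\[
\wt(w)=\prod_{j=1}^k\frac{F^{i_j-1}[j]}{F^{k-j}[j]}\cdot\wt(w')\cdot
F^{k+1}\wt(w'').
\]
Here $w_1=k+1$, the letters $1,\ldots,k$ occupy positions $i_1>\cdots>i_k$ and
form the subword $w'$, and $w''$ is the subword of letters exceeding $k+1$, each
lowered by $k+1$. The substitution $\spq:x_i\mapsto q^{i-1}-q^i$ takes $\wt(w)$
to $q^{\inv(w)}$. As in \cite{HR}, a forest on $\{1,\ldots,n\}$ is
\emph{recursively labelled} if each $P_{\geq v}$ is an interval of $\ZZ$.

\begin{known}[Hivert and Reiner {\cite[Thm.~1.1]{HR}}]
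If $P$ is a recursively labelled forest on $\{1,\ldots,n\}$, then
\begin{equation}\label{HR-formula}
\sum_{w\in\LLL(P)}\wt(w)=\frac{[n]!}{\prod_v F^{\min(P_{\geq v})-1}[h_v]}.
\end{equation}
\end{known}

Recursively labelled forests are regular, but the converse fails. For instance,
the forest
\begin{equation}\label{running-example}
3<_P1,\qquad 3<_P2<_P4
\end{equation}
is regular, and for it the left side of \eqref{HR-formula} has the irreducible
factor $x_1x_3+x_2x_3+x_2x_4$.

We will give a formula for all regular forests. Let $\KK$ be the field of
rational functions over $\QQ$ in indeterminates $a_{ij},c_{ij}$ for integers
$i<j$, and $b_{iuj}$ for integers $i<u<j$. For $i<j$ define
$f_{ij}:\ZZ\to\KK$ by
\[
\begin{array}{c|ccccc}
 & u<i & u=i & i<u<j & u=j & u>j\\ \hline
f_{ij}(u) & a_{ij} & 1 & b_{iuj} & 0 & c_{ij}
\end{array}
\]
To a set $S=\{s_1<\cdots<s_m\}$ attach the row vectors
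\[
\rr_S(u):=\bigl(f_{s_1s_2}(u),\,f_{s_2s_3}(u),\,\ldots,\,
f_{s_{m-1}s_m}(u),\,1\bigr).
\]
Our analogue of a hook length is the determinant $\Delta(S)$ with rows
$\rr_S(s_1),\ldots,\rr_S(s_m)$. For $v\in S$ and $u\notin S$, let
$\Delta_{v\to u}(S)$ be the result of replacing the row $\rr_S(v)$ by
$\rr_S(u)$.

Given a forest $P$, choose an integer $u$ that is not one of its labels, put
$\pi(v):=u$ for each root $v$, and define
\[
H_u(P):=\prod_{v\in P}
\frac{\Delta_{v\to\pi(v)}(P_{\geq v})}{\Delta(P_{\geq v})}.
\]
Since words are forests, this also assigns a weight $H_u(w)$ to each word.

\begin{theorem}\label{main-theorem}
A forest $P$ satisfies
\begin{equation}\label{main-formula}
\sum_{w\in\LLL(P)}H_u(w)=\prod_{v\in P}
\frac{\Delta_{v\to\pi(v)}(P_{\geq v})}{\Delta(P_{\geq v})}
\end{equation}
if and only if it is regular.
\end{theorem}

One special case needs no determinants. Take indeterminates $q_{ij}$ for $i<j$,
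and for $S=\{s_1<\cdots<s_m\}$ put
\[
\qq(s_k,S):=q_{s_1s_2}q_{s_2s_3}\cdots q_{s_{k-1}s_k},\qquad
[S]_\qq:=\sum_{v\in S}\qq(v,S).
\]

\begin{corollary}\label{inv-corollary}
If $P$ is a regular forest with $n$ elements, then
\[
\sum_{w\in\LLL(P)}\ \prod_{k=1}^n
\frac{\qq(w_k,\{w_k,\ldots,w_n\})}{[\{w_k,\ldots,w_n\}]_\qq}
=\prod_{v\in P}\frac{\qq(v,P_{\geq v})}{[P_{\geq v}]_\qq}.
\]
\end{corollary}

After preparations in Section~\ref{subset-section}, we prove
\eqref{main-formula} for regular forests in Section~\ref{proof-section}.
Section~\ref{BW-section} specializes it, term by term, both to
\eqref{BW-formula} and to the multivariate ``maj'' formula of \cite{BFLR}, and
proves the converse. Section~\ref{HR-section} recovers the product in
\eqref{HR-formula} and adds a second alphabet to that identity.

The last three sections explain in what sense Theorem~\ref{main-theorem} is the
right extension of \eqref{HR-formula}.
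\begin{itemize}
\item Consider any hook formula for regular forests whose factors depend on a
vertex, its subtree and its parent. Suppose that, for subtrees labelled by
intervals, only the side on which the parent lies matters. Then the formula is a
rescaled specialization of \eqref{main-formula}
(Theorem~\ref{universal-theorem}).
\item For $n\geq5$, no weight specializing to $q^{\inv}$ extends
\eqref{HR-formula} to all regular forests using only the factors
$(F^r[m])^{\pm1}$ (Theorem~\ref{obstruction-theorem}).
\item The weight $\wt$ is multiplicative on the Loday--Ronco algebra but not on
all free quasisymmetric functions \cite[\S9]{HR}. The new weight is
multiplicative on all of them (Theorem~\ref{morphism-theorem}).
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The hook factors of a subset}\label{subset-section}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $S=\{s_1<\cdots<s_m\}$. In the matrix defining $\Delta(S)$, subtract from
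each row the next one and expand along the last column. What remains is
tridiagonal. So $\Delta(S)=D_m$ is a continuant, given by $D_1=D_2=1$ and
\[
D_{k+1}=D_k-c_{s_{k-1}s_k}(1-a_{s_ks_{k+1}})D_{k-1}.
\]
It has constant term $1$, so we may define the \emph{hook factors}
\[
p_u(v,S):=\frac{\Delta_{v\to u}(S)}{\Delta(S)}.
\]
By Cramer's rule these are the coordinates of $\rr_S(u)$ in the basis
$\{\rr_S(v)\}_{v\in S}$. That is, $\mu=p_u(\,\cdot\,,S)$ is the unique solution
of
\begin{equation}\label{system}
\sum_{v\in S}\mu(v)=1,\qquad
\sum_{v\in S}\mu(v)f_{ij}(v)=f_{ij}(u)
\quad\text{for $i<j$ consecutive in $S$}.
\end{equation}
In particular $p_u(v,\{v\})=1$ and $p_u(i,\{i,j\})=f_{ij}(u)$. In terms of the
partial sums $M_k:=\mu(s_1)+\cdots+\mu(s_k)$, the equation for
$(i,j)=(s_k,s_{k+1})$ reads
\begin{equation}\label{three-term}
M_k-(1-a_{ij})M_{k-1}-c_{ij}M_{k+1}=f_{ij}(u)-c_{ij}M_m.
\end{equation}

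The factor $p_u(v,S)$ takes a single value $p_-(v,S)$ for all $u<\min S$, and a
single value $p_+(v,S)$ for all $u>\max S$. A \emph{segment} of $S$ is a
nonempty intersection of $S$ with an interval.

\begin{proposition}\label{restriction}
If $A$ is a segment of $S$, and $v\in A$, $u\notin S$, then
\[
p_u(v,A)=p_u(v,S)+p_-(v,A)\sum_{s<\min A}p_u(s,S)
+p_+(v,A)\sum_{s>\max A}p_u(s,S).
\]
\end{proposition}
\begin{proof}
Every coordinate of $\rr_A$ is a coordinate of $\rr_S$. Hence
$\rr_A(u)=\sum_{s\in S}p_u(s,S)\,\rr_A(s)$. Expand both sides in the basis
$\{\rr_A(s)\}_{s\in A}$ and compare coefficients of $\rr_A(v)$.
\end{proof}

The next statement lets us recognize specializations without computing
determinants.

\begin{proposition}\label{recognition}
Give the variables occurring in $\rr_S$ values in a field, with all
$c_{ij}\neq0$. Suppose that \eqref{system} has a solution $\mu_u$ for every
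$u\notin S$. Then $\Delta(S)$ has a nonzero value, and $p_u(v,S)$ specializes to
$\mu_u(v)$.
\end{proposition}
\begin{proof}
Consider the sequences $(M_0,\ldots,M_m)$ with $M_0=0$ for which every left side
in \eqref{three-term} vanishes. As $c_{ij}\neq0$, they form a space of dimension
one. Taking $u>\max S$ shows that this space is spanned by a sequence with
$M_m=1$. The partial sums of the coefficients in any linear dependence among the
rows $\rr_S(v)$ lie in this space and have $M_m=0$. So they all vanish. Thus
$\Delta(S)\neq0$, and Cramer's rule applies.
\end{proof}

\begin{example}
Take the forest \eqref{running-example}, whose linear extensions are $3124$,
$3214$, $3241$. For $S=\{1,2,4\}$ one finds
\[
\Delta(S)=1-c_{12}+c_{12}a_{24},\quad
p_3(1,S)=\frac{c_{12}b_{234}}{\Delta(S)},\quad
p_3(2,S)=\frac{(1-c_{12})b_{234}}{\Delta(S)}.
\]
After cancelling the factor of the root, \eqref{main-formula} says
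\[
p_3(1,S)\,a_{24}+p_3(2,S)\,b_{124}+p_3(2,S)(1-b_{124})=b_{234}.
\]
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{main-theorem} for regular forests}
\label{proof-section}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $P$ be a regular forest on $S$. We use induction on $|S|$, for all $u$ at
once. The empty forest is trivial. By regularity, the trees of $P$ occupy
successive segments $A_1<\cdots<A_r$ of $S$. Let $v_i$ be the root in $A_i$, and
abbreviate $p^i_\pm:=p_\pm(v_i,A_i)$ and $p^i_u:=p_u(v_i,A_i)$. Then
\[
H_u(P)=R\prod_{i=1}^r p_u^i,
\]
where $R$ is the product of the hook factors of the elements that are not roots.

A linear extension of $P$ is a word $v_iw$ with $w\in\LLL(P-v_i)$, and its
weight is $p_u(v_i,S)H_{v_i}(w)$. The forest $P-v_i$ is regular. In
$H_{v_i}(P-v_i)$ the children of $v_i$ keep the factors they had in $H_u(P)$.
So by induction the left side of \eqref{main-formula} is $R\,\Sigma$, where
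\[
\Sigma:=\sum_{i=1}^r p_u(v_i,S)\prod_{j<i}p_+^j\prod_{j>i}p_-^j.
\]
We must show that $\Sigma=\prod_i p_u^i$. Put
\[
N_i:=\sum_{s\in A_1\cup\cdots\cup A_i}p_u(s,S),\quad
\Pi_i:=\prod_{j\leq i}p_+^j\prod_{j>i}p_-^j,\quad
E_i:=p_u^i\prod_{j<i}p_+^j\prod_{j>i}p_-^j.
\]
Proposition~\ref{restriction} gives
$p_u(v_i,S)=p_u^i-N_{i-1}p_-^i-(1-N_i)p_+^i$. Since $N_0=0$ and $N_r=1$,
\[
\Sigma=\sum_{i=1}^r\bigl(E_i-N_{i-1}\Pi_{i-1}-(1-N_i)\Pi_i\bigr)
=\sum_{i=1}^rE_i-\sum_{i=1}^{r-1}\Pi_i.
\]
Choose $k$ in $\{1,\ldots,r\}$ such that $u>\max A_i$ for $i<k$ and
$u<\min A_i$ for $i>k$. Then $E_i=\Pi_i$ for $i<k$, and $E_i=\Pi_{i-1}$ for
$i>k$. Therefore $\Sigma=E_k=\prod_ip_u^i$.\qed

\medskip
Garver, Grosser, Matherne and Morales \cite{GGMM} deduced determinantal
formulas for certain other posets from \eqref{BW-formula} by \emph{folding}
cover relations. Their argument now has a multivariate form.

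\begin{corollary}
Let $Q$ be a regular forest on $\{1,\ldots,n\}$, and split this set into
segments $S_0<\cdots<S_k$. Suppose that the only cover relations between
different segments are $e_1,\ldots,e_k$, with $e_i$ joining $S_{i-1}$ and
$S_i$. Let $P$ be the poset obtained by reversing $e_1,\ldots,e_k$ in the Hasse
diagram. Then
\[
\sum_{w\in\LLL(P)}H_0(w)=\det(m_{ij})_{0\leq i,j\leq k},
\]
where $m_{ij}=H_0(Q|_{S_i\cup\cdots\cup S_j})$ for $i\leq j$, $m_{i,i-1}=1$, and
the other entries are $0$.
\end{corollary}
\begin{proof}
For $I\subseteq\{1,\ldots,k\}$, let $Q_I$ be obtained from $Q$ by deleting the
edges $e_i$ with $i\notin I$. It is a disjoint union of restrictions of $Q$ to
successive segments, so it is regular. By inclusion-exclusion and
\eqref{main-formula}, the sum equals $\sum_I(-1)^{|I|}H_0(Q_I)$. Since $H_0$ is
multiplicative on disjoint unions, this is the expansion of the determinant.
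\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Specializing to the two formulas of Bj\"orner and Wachs}
\label{BW-section}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Corollary~\ref{inv-corollary}]
Substitute
\begin{equation}\label{inv-specialization}
a_{ij}=b_{iuj}=c_{ij}=\frac1{1+q_{ij}}.
\end{equation}
Given $\sum_v\mu(v)=1$, the equation for $(i,j)$ in \eqref{system} reduces to
$\mu(j)=q_{ij}\mu(i)$. By Proposition~\ref{recognition}, $p_u(v,S)$ becomes
$\qq(v,S)/[S]_\qq$.
\end{proof}

When all $q_{ij}$ equal $q$, the product $H_u(P)$ becomes
$q^{\inv(P)}/\prod_v[h_v]_q$ for every forest $P$. In particular $H_u(w)$
becomes $q^{\inv(w)}/[n]!_q$, and \eqref{main-formula} becomes
\eqref{BW-formula}. This reduces the converse in Theorem~\ref{main-theorem} to
the converse for \eqref{BW-formula}. The latter goes back to \cite{BW}; we
include the short argument.

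\begin{proof}[Proof of the converse in Theorem~\ref{main-theorem}]
Suppose $P$ satisfies \eqref{main-formula}, and hence \eqref{BW-formula}. The
lowest power of $q$ on the right of \eqref{BW-formula} is $q^{\inv(P)}$. So some
linear extension $w$ lists every incomparable pair in increasing order. The
degree of the right side exceeds $\inv(P)$ by $\binom n2-\sum_v(h_v-1)$, which
is the number of incomparable pairs. So some linear extension $w'$ lists every
incomparable pair in decreasing order.

If $P$ were not regular, there would be $v<_Pz$ and a label $x$, numerically
between them, that is incomparable to $v$. Since $P$ is a forest, $x$ is also
incomparable to $z$. Then one of $w,w'$ lists $z$ before $x$ and $x$ before $v$,
which is impossible.
\end{proof}

For the major index, take indeterminates $y_i$ and write
$y_S:=\prod_{s\in S}y_s$. Let $\chi(\cdot)$ be $1$ or $0$ according as its
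argument is true or false.

\begin{proposition}\label{maj-proposition}
Under the substitution
\[
a_{ij}=c_{ij}=\frac{1-y_i}{1-y_iy_j},\qquad
b_{iuj}=\frac{y_j(1-y_i)}{1-y_iy_j},
\]
every forest $P$ on $\{1,\ldots,n\}$ has
\[
H_0(P)=\prod_{v}(1-y_v)\cdot
\prod_v\frac{(y_{P_{\geq v}})^{\chi(\pi(v)>v)}}{1-y_{P_{\geq v}}}.
\]
\end{proposition}
\begin{proof}
Write $S_{<v}:=\{s\in S:s<v\}$. We claim that \eqref{system} is solved by
\[
\mu_u(v)=\frac{1-y_v}{1-y_S}\cdot y_S^{\chi(u>v)}\cdot
\frac{y_{S_{<v}}}{y_{S_{<u}}}.
\]
It suffices to check this for real $0<y_s<1$, where we can use a coin-tossing
game as in \cite{MW}. Start from $u$ and visit the elements of $S$ repeatedly in
increasing cyclic order. At each visit to $s$, toss a coin that shows heads with
probability $1-y_s$. Summing a geometric series shows that $\mu_u(v)$ is the
probability that the first head occurs at $v$. Likewise, for $t\neq i,j$, the
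probability that $i$ gets a head before $j$ when starting from $t$ is
$f_{ij}(t)$. Conditioning on the place of the first head gives \eqref{system}.

Thus $p_u(v,S)$ becomes $\mu_u(v)$, by Proposition~\ref{recognition}. In the
product $H_0(P)$, the numerator $y_{S_{<v}}$ at each vertex cancels the
denominators $y_{S_{<u}}$ at its children. At the roots, $y_{S_{<0}}=1$.
\end{proof}

Now turn all posets upside down and replace each label $i$ by $n+1-i$. Then
\eqref{main-formula} becomes, term by term, the multivariate ``maj'' formula of
Boussicault, F\'eray, Lascoux and Reiner \cite{BFLR}; see also
\cite[\S9]{HR}. Setting $y_i=q$ gives \cite[Thm.~1.2]{BW}. These ``maj''
formulas are known for all labellings, while we obtain them for the regular
ones.

\begin{remark}
In one variable, the two specializations differ only in whether $b_{iuj}$ is
$1/(1+q)$ or $q/(1+q)$. Each hook factor involves at most one variable
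$b_{iuj}$. So the choice can be made separately for every triple $i<u<j$, and
each hook factor is still a power of $q$ divided by $[h_v]_q$. Every such choice
gives a statistic on forests and words that satisfies \eqref{BW-formula} in
place of $\inv$.
\end{remark}

\begin{remark}
With $q_{ij}=x_j/x_i$, Corollary~\ref{inv-corollary} gives the regular case of
the identity for moulds in \cite[Lemma~5.3]{CHNT}. For positive $q_{ij}$, the
summands form a probability distribution on $\Symm_n$. It is the distribution of
Mallows \cite{Mallows} when $q_{ij}=q$, and that of Luce \cite{Luce} when
$q_{ij}=x_j/x_i$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Specializing to the formula of Hivert and Reiner}\label{HR-section}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Substitute $q_{ij}=x_{i+1}/x_i$ in \eqref{inv-specialization}, and for
$w\in\Symm_n$ define
\begin{equation}\label{new-weight}
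\wt^*(w):=\frac{[n]!}{x_1\cdots x_n}\,H_0(w)\ \in\ \QQ(\xx).
\end{equation}

\begin{corollary}\label{HR-corollary}
One has $\spq\wt^*(w)=q^{\inv(w)}$. Every regular forest $P$ on
$\{1,\ldots,n\}$ satisfies
\[
\sum_{w\in\LLL(P)}\wt^*(w)=\frac{[n]!}{x_1\cdots x_n}
\prod_v\frac{\qq(v,P_{\geq v})}{[P_{\geq v}]_\qq}.
\]
If $P$ is recursively labelled, this is the product in \eqref{HR-formula}.
\end{corollary}
\begin{proof}
The map $\spq$ takes each $q_{ij}$ to $q$, and $[n]!/(x_1\cdots x_n)$ to
$[n]!_q$. The displayed identity is Corollary~\ref{inv-corollary}. If $S$ is an
interval, then $\qq(v,S)/[S]_\qq=x_v/\sum_{s\in S}x_s$.
\end{proof}

For the forest \eqref{running-example}, the sum is now
\[
\frac{(x_2+x_3+x_4)(x_3+x_4)}{x_1(x_2+x_3)}.
\]

Theorem~\ref{main-theorem} also refines \eqref{HR-formula} with its original
weight. Take new indeterminates $z_0,z_1,\ldots$, and let $[0]:=0$. For a vertex
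$v$ of a recursively labelled forest $P$, write $P_{\geq v}=\{l+1,\ldots,r\}$.
Put $e:=l$ if $\pi(v)>v$, and $e:=r$ otherwise, with $\pi(v)=0$ at the roots.
Define
\[
\kappa(P):=\prod_{v\in P}\frac{z_e}{z_lz_r}\cdot
\frac{z_v([v]-[e])-z_{v-1}([v-1]-[e])}{x_v}.
\]
This equals $1$ when all $z_i=1$.

The \emph{binary search tree} $T(w)$ of a word $w$ has root $w_1$. Above the
root stand the binary search trees of the subwords of letters smaller and larger
than $w_1$. For $w\in\Symm_n$ the tree $T=T(w)$ is recursively labelled, and
$\LLL(T)$ is the set of all permutations with binary search tree $T$; see
\cite{HNT}.

\begin{corollary}\label{two-alphabets}
If $P$ is a recursively labelled forest on $\{1,\ldots,n\}$, then
\[
\sum_{w\in\LLL(P)}\kappa(T(w))\wt(w)
=\kappa(P)\,\frac{[n]!}{\prod_vF^{\min(P_{\geq v})-1}[h_v]}.
\]
\end{corollary}
\begin{proof}
Consider the plane vectors $V_k:=z_k\cdot(1,[k])$. Specialize $a_{k,k+1}$ and
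$c_{k,k+1}$ by requiring
\[
V_k=(1-a_{k,k+1})V_{k-1}+c_{k,k+1}V_{k+1}.
\]
The $V_k$ are pairwise independent, so this makes sense and $c_{k,k+1}\neq0$.
Let $S=\{l+1,\ldots,r\}$. Then \eqref{three-term} is solved by
\[
M_{k-l}=\frac{\det(V_l,V_k)}{\det(V_l,V_r)}\ \text{ if }u>r,\qquad
M_{k-l}=1+\frac{\det(V_r,V_k)}{\det(V_l,V_r)}\ \text{ if }u\leq l,
\]
and both sequences run from $0$ to $1$. By Proposition~\ref{recognition}, the
hook factor of a vertex $v$ with subtree $S$ becomes
$\det(V_e,V_v-V_{v-1})/\det(V_l,V_r)$. Since $\det(V_i,V_j)=z_iz_j([j]-[i])$,
the right side of the corollary is $H_0(P)\,[n]!/(x_1\cdots x_n)$.

If $w\in\LLL(P)$, then each $v$ is the first letter of $w$ in the interval
$P_{\geq v}$. Hence $P_{\geq v}\subseteq T(w)_{\geq v}$, and
$\LLL(T(w))\subseteq\LLL(P)$. So $\LLL(P)$ is a disjoint union of sets
$\LLL(T)$, and Theorem~\ref{main-theorem} gives $H_0(P)=\sum_TH_0(T)$. It
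therefore suffices to treat a binary search tree $T$. In that case
$\kappa(T(w))=\kappa(T)$ is constant on $\LLL(T)$, and the assertion follows
from \eqref{HR-formula} for $T$.
\end{proof}

\begin{remark}
In the hook factors just computed, put $x_k=q^{k-1}-q^k$ and $z_k=\rho^k$, and
let $t:=(1-\rho q)/(1-\rho)$. With $\pi(v)=n+1$ at the roots, one gets
\[
H_{n+1}(P)=(1-\rho^{-1})^n\prod_v
\frac{q^{h_v\chi(\pi(v)<v)}-t\,q^{v-\min P_{\geq v}}}{1-q^{h_v}}.
\]
For binary trees, the last product is the hook-content product of Novelli and
Thibon \cite[\S5]{NT}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Universality}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{definition}
Let $K$ be a field. Suppose we are given elements $g_u(v,S)\in K^\times$ for all
finite $S\subset\ZZ$, $v\in S$ and $u\notin S$. Put
\[
G_u(P):=\prod_{v\in P}g_{\pi(v)}(v,P_{\geq v}),
\]
with $\pi(v)=u$ at the roots. Call $g$ a \emph{hook system} if
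$\sum_{w\in\LLL(P)}G_u(w)=G_u(P)$ for every regular forest $P$ and every
$u\notin P$. Call it \emph{sided} if, when $S$ is $\{l\}$ or $\{l,l+1\}$, the
value $g_u(v,S)$ depends on $u$ only through whether $u<l$.
\end{definition}

The factors $p_u(v,S)$ are nonzero, as \eqref{inv-specialization} shows, so they
form a sided hook system. Up to rescaling, every other one comes from it.

\begin{theorem}\label{universal-theorem}
Let $g$ be a sided hook system over $K$. There is a unique assignment of values
in $K$ to the variables $a_{ij},b_{iuj},c_{ij}$ such that no $\Delta(S)$
vanishes and
\[
G_u(P)=H_u(P)\prod_{s\in P}g_u(s,\{s\})
\]
for all forests $P$ and all $u\notin P$. If the $g_u(v,S)$ do not depend on $u$,
then this assignment has the form \eqref{inv-specialization}.
\end{theorem}
\begin{proof}
Uniqueness holds because the word $ij$ has weight $H_u(ij)=f_{ij}(u)$ for
$i<j$. For existence, replace $g_u(v,S)$ by
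\[
g_u(v,S)\cdot
\frac{\prod_{s\in S-v}g_v(s,\{s\})}{\prod_{s\in S}g_u(s,\{s\})}.
\]
In a forest, the new numerator at each vertex cancels the new denominators at
its children. So $G_u(P)$ is divided by $\prod_{s\in P}g_u(s,\{s\})$, which
depends only on $u$ and the label set. The result is again a sided hook system,
and is independent of $u$ if $g$ was. Thus we may assume $g_u(s,\{s\})=1$, and
must show that $g$ is a specialization of $p$.

Grouping linear extensions by their first letter gives
\begin{equation}\label{first-letter}
G_u(P)=\sum_{\text{roots }v}g_u(v,S)\,G_v(P-v)
\end{equation}
for each regular forest $P$ on a nonempty set $S$. We apply this to three kinds
of forests.

\smallskip\noindent
{\sf Antichains.} Here \eqref{first-letter} says that
$\sum_{v\in S}g_u(v,S)=1$.

\smallskip\noindent
{\sf Two chains of size two.} Let $A=\{i<j\}$, let $B=\{l,l+1\}$ lie entirely on
one side of $A$, and put $S=A\cup B$. For the chains on $A$ and $B$ with roots
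$v\in A$ and $t\in B$, we get
\[
g_u(v,A)\,g_u(t,B)=g_u(v,S)\,g_v(t,B)+g_u(t,S)\,g_t(v,A).
\]
Choose $u$ on the same side of $B$ as $A$. Then $g_v(t,B)=g_u(t,B)$, so
\[
g_t(v,A)=\frac{g_u(t,B)}{g_u(t,S)}\bigl(g_u(v,A)-g_u(v,S)\bigr).
\]
Thus $g_l(\,\cdot\,,A)$ and $g_{l+1}(\,\cdot\,,A)$ are multiples of one vector.
Both have sum $1$, so they are equal. Varying $l$ shows that $g_t(i,A)$ has a
constant value for $t<i$ and a constant value for $t>j$. Call these values
$a_{ij}$ and $c_{ij}$, and put $b_{itj}:=g_t(i,A)$ for $i<t<j$. Now
$g_t(i,A)=f_{ij}(t)$ for all $t\notin A$, and $c_{ij}\neq0$.

\smallskip\noindent
{\sf One relation.} Let $i<j$ be consecutive in an arbitrary finite set $S$, and
let $i<_Pj$ be the only relation. Then \eqref{first-letter} says
\[
f_{ij}(u)=g_u(i,S)+\sum_{v\neq i,j}g_u(v,S)f_{ij}(v).
\]

\smallskip
Hence $g_u(\,\cdot\,,S)$ solves \eqref{system}, and
Proposition~\ref{recognition} applies. Finally, if $g$ does not depend on $u$,
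then $a_{ij}=b_{iuj}=c_{ij}\neq0$, which is \eqref{inv-specialization}.
\end{proof}

\begin{remark}
Sidedness cannot be omitted. Since the ``maj'' formula of \cite{BFLR} holds for
all labellings, $g_u(v,S)=y_S^{\chi(v\prec u)}/(1-y_S)$ is a hook system for any
total order $\prec$ on $\ZZ$. If $1\prec3\prec2\prec4$, then $u=3$ and $u=4$
would force different values of $c_{12}$. We have not classified the hook
systems that are not sided.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Why new hook factors are needed}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\MMM$ be the subgroup of $\QQ(\xx)^\times$ generated by $\QQ^\times$ and
the forms $F^r[m]$ with $r\geq0$, $m\geq1$. Every summand of \eqref{HR-formula}
lies in $\MMM$, as does the sum. One might hope to reach all regular forests
without leaving $\MMM$, by a better choice of weight. This cannot be done.

\begin{theorem}\label{obstruction-theorem}
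A function $W:\Symm_n\to\MMM$ with the following properties exists if and only
if $n\leq4$:
\begin{enumerate}
\item[(i)] $\spq W(w)=q^{\inv(w)}$ for all $w$;
\item[(ii)] $W(P):=\sum_{w\in\LLL(P)}W(w)$ lies in $\MMM$ for every regular
forest $P$ on $\{1,\ldots,n\}$;
\item[(iii)] $W(P)$ is the product in \eqref{HR-formula} when $P$ is recursively
labelled.
\end{enumerate}
\end{theorem}

We first describe the relevant additive relations in $\MMM$. The argument is a
version of the known description of functions on configuration spaces that omit
the values $0$ and $1$; cf.\ \cite{Lin}.

\begin{proposition}\label{unit-equation}
Let $A,B,C\in\MMM$ satisfy $A+B=C$. Suppose that $\spq$ takes $A:B:C$ to
$[s]_q:q^s[t]_q:[s+t]_q$, where $s,t\geq1$. Then for some $r\geq0$,
\[
A:B:C=F^r[s]:F^{r+s}[t]:F^r[s+t].
\]
\end{proposition}
\begin{proof}
Regard the form $[j]-[i]=F^i[j-i]$ as the edge $ij$ of the complete graph on
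$\{0,1,2,\ldots\}$. It specializes to $q^i-q^j$. After rescaling, $A,B,C$ are
pairwise coprime homogeneous polynomials of the same degree $d\geq1$, each a
constant times a product of edges. Taking $q=1/2$ shows that the three constants
have the same sign, say positive. Colour each edge that occurs by the polynomial
it divides.

Take two edges of different colours. The third polynomial vanishes wherever they
both do, so one of its factors lies in their span. Thus the two edges lie in a
triangle whose last edge has the third colour.

It follows that distinct edges of one colour are disjoint. Indeed, suppose
$ij$ and $ik$ had the same colour. An edge of a second colour meets both. It
cannot be $jk$, since $ik$ would then have the third colour. So it is $il$ for a
new vertex $l$. But then $jl$ has the third colour and misses $ik$.

Start from a triangle with three colours. Any further edge joins a new vertex to
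the corner opposite the side of its own colour. It then forces two more edges,
which complete a $K_4$, and after that no edge can be added. So the coloured
graph is a triangle, or a $K_4$ coloured by its three perfect matchings.

Suppose it is a $K_4$ on $i<j<k<l$. Evaluate the specializations of $A,B,C$ at a
root of unity of order $N$. None vanishes if $N>l-i$. If $N=l-i$, only the one
containing $il$ vanishes. On the other hand, the specializations of $C/A$ and
$C/B$ are finite and nonzero if $N>s+t$, and vanish if $N=s+t$. Hence
$l-i=s+t$, and $il$ divides $C$. Then $jk$ divides $C$ too. At a real point with
$[i]<[j]=[k]<[l]$ we get $C=0$ and $A,B>0$, a contradiction.

So the graph is a triangle on $i<j<k$. Put $\xi=[j]-[i]$ and $\eta=[k]-[j]$. The
powers $\xi^d,\eta^d,(\xi+\eta)^d$ are linearly dependent, so $d=1$. By
positivity, $\{A,B\}=\{\xi,\eta\}$ up to a common constant. Finally,
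$\spq(\eta/\xi)=q^{j-i}[k-j]_q/[j-i]_q$. Comparing orders of vanishing at $q=0$
gives $B/A=\eta/\xi$ and $j-i=s$, and then $k-j=t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstruction-theorem}]
For $n\leq4$, use \eqref{new-weight} with $q_{i,i+1}=x_{i+1}/x_i$ but with
$q_{13}=q_{14}=q_{24}=x_3/x_2$. For every $S\subseteq\{1,2,3,4\}$, the terms of
$[S]_\qq$ are then proportional to consecutive variables $x_i$. So all hook
factors lie in $\MMM$. Properties (i)--(iii) follow as in
Corollary~\ref{HR-corollary}.

Now let $n\geq5$, and suppose $W$ exists. Let $P$ consist of the chain
$n<_P\cdots<_P6<_P3$ (just $3$ if $n=5$) and four leaves $1,2,4,5$ covering $3$.
For siblings $i,j$ in a forest $Q$, let $Q_{ij}$ be obtained by making $j$ a
child of $i$, so that
\[
W(Q_{ij})+W(Q_{ji})=W(Q).
\]
In every use of this relation below, the subtrees at $i<j$ are adjacent segments
of $\{1,2,4,5\}$, say of sizes $s,t$, and the three forests are regular. By (i),
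(ii) and \eqref{BW-formula}, Proposition~\ref{unit-equation} applies.

First, for consecutive leaves $i<j$ there is an index $r(i,j)$ with
\[
W(P_{ij}):W(P_{ji})=x_{r(i,j)}:x_{r(i,j)+1}.
\]
Next let $i<j<k$ be consecutive leaves, and put $r=r(i,j)$, $r'=r(j,k)$. The
forest $Q$ in which $i$ and $k$ have both become children of $j$ equals
$(P_{ji})_{jk}$ and also $(P_{jk})_{ji}$. So for some $\alpha,\beta\geq0$,
\[
\frac{x_{r+1}}{x_r+x_{r+1}}\cdot\frac{F^\alpha[2]}{F^\alpha[3]}
=\frac{W(Q)}{W(P)}
=\frac{x_{r'}}{x_{r'}+x_{r'+1}}\cdot\frac{F^{\beta+1}[2]}{F^\beta[3]}.
\]
Each side has just one factor that is a single variable. Unique factorization
gives $r'=r+1$. Consequently $r(4,5)=r(1,2)+2$.

But $P_{12},P_{21},P_{45},P_{54}$ are recursively labelled. So (iii) gives
$r(1,2)=1$ and $r(4,5)=4$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algebra morphisms}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

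The algebra $\FQSym$ of \cite{MR} has a $\QQ$-basis $\{\FFF_w\}$ indexed by all
permutations. Write $\FFF_P:=\sum_{w\in\LLL(P)}\FFF_w$. For $w\in\Symm_k$ the
product is
\[
\FFF_w\FFF_{w'}=\FFF_{w\sqcup F^k(w')},
\]
where $w\sqcup F^k(w')$ is the disjoint union of the chain $w$ and the chain
$w'$ with labels raised by $k$. The Loday--Ronco algebra $\PBT$ \cite{LR} is the
span of the $\FFF_P$ for recursively labelled forests $P$.

Let $F$ act on $\KK$ by raising all subscripts by one. Following
\cite[\S9]{HR}, let $\KK\#\NN$ be the ring with $\KK$-basis $1,U,U^2,\ldots$ and
product $fU^k\cdot gU^l=fF^k(g)U^{k+l}$. Define a $\QQ$-linear map
\[
\Phi:\FQSym\longrightarrow\KK\#\NN,\qquad
\FFF_w\longmapsto H_0(w)\,U^n\quad(w\in\Symm_n).
\]
Let $\KK_0\subset\KK$ be the subfield generated by the $a_{i,i+1}$ and
$c_{i,i+1}$.

\begin{theorem}\label{morphism-theorem}
The map $\Phi$ is an injective algebra morphism, and
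$\Phi^{-1}(\KK_0\#\NN)=\PBT$.
\end{theorem}
\begin{proof}
The forest $w\sqcup F^k(w')$ is regular for all $w,w'$, and
\[
H_0(w\sqcup F^k(w'))=H_0(w)\,F^kH_0(w').
\]
So $\Phi$ is a morphism by Theorem~\ref{main-theorem}. The hook factors of an
interval lie in $\KK_0$, so the same theorem gives
$\Phi(\PBT)\subseteq\KK_0\#\NN$.

For the rest, let $f=\sum_{w\in\Symm_n}\gamma_w\FFF_w$ and
$\Phi(f)=\Gamma U^n$. Fix $w$, and choose integers $e(w_1)<\cdots<e(w_n)$.
Substitute $q_{ij}=\epsilon^{e(j)-e(i)}$ in \eqref{inv-specialization}, with
$\epsilon>0$. Then $p_u(v,S)$ becomes
$\epsilon^{e(v)}/\sum_{s\in S}\epsilon^{e(s)}$. As $\epsilon\to0$, the weight of
$w$ tends to $1$ and all other weights tend to $0$. So $\Gamma\to\gamma_w$,
which proves injectivity.

Suppose now that $\Gamma\in\KK_0$. It suffices to show that $\gamma$ is constant
on $\LLL(T)$ for each binary search tree $T$. Any two linear extensions are
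joined by a sequence of swaps of adjacent incomparable letters. So let
$w,w'\in\LLL(T)$ differ by swapping $w_k<w_{k+1}$. The highest common ancestor
$d$ of these two letters satisfies $w_k<d<w_{k+1}$, and precedes them in $w$.

Choose $e$ with $e(w_{k+1})-e(w_k)=1$ and all other successive differences equal
to $3$. Alter the substitution above by multiplying $q_{ij}$ by $\epsilon^{-2}$
whenever $i<d<j$. No $q_{i,i+1}$ changes, so the value of $\Gamma$ does not
change. The hook factors of sets containing $d$ are also unchanged. For the
other sets, $e(s)$ is replaced by $e(s)-2\chi(s>d)$. This reverses the order of
$w_k,w_{k+1}$ and of no other pair. So now the weight of $w'$ tends to $1$ and
the others to $0$. Hence $\gamma_w=\lim\Gamma=\gamma_{w'}$.
\end{proof}

\begin{corollary}
The map $\FFF_w\mapsto\wt^*(w)\,U^n/[n]!$ is an algebra morphism from $\FQSym$
to $\QQ(\xx)\#\NN$. On $\PBT$ it agrees with the map
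$\phi_{\inv}:\FFF_w\mapsto\wt(w)\,U^n/[n]!$ of \cite{HR}.
\end{corollary}
\begin{proof}
The substitution $q_{ij}=x_{i+1}/x_i$ commutes with $F$. Apply it to $\Phi$, and
then apply the automorphism $U\mapsto x_1^{-1}U$, which divides $U^n$ by
$x_1\cdots x_n$. The agreement on $\PBT$ follows from
Corollary~\ref{HR-corollary} and \eqref{HR-formula}.
\end{proof}

\begin{remark}
The weight $\wt$ arose from Hilbert series in the invariant theory of
$GL_n(\mathbb F_q)$ \cite{RS}. We do not know such an interpretation for the
extra variables in Theorem~\ref{main-theorem}.
\end{remark}

\end{document}
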